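# One correction term suffices: a short proof of global well-posedness for the Benjamin equation in $H^s(\mathbb R)$, $s>-3/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Wu that the Benjamin equation is globally well-posed in $H^s(\mathbb R)$ for $s>-3/4$. We show that the $I$-energy with only its cubic correction already reaches the full range, so no quartic correction or quintilinear estimate is needed. All nonlinear estimates, including those of the local theory, are proved here by Cauchy–Schwarz and calculus.

## 1. Introduction

The Benjamin equation [1] for a real-valued function $u(x,t)$ is
$$
\partial_tu+\nu\mathcal H\partial_x^2u+\mu\partial_x^3u+\partial_x(u^2)=0,\qquad u(\cdot,0)=u_0. \tag{1}
$$
Here $\nu\in\mathbb R$, $\mu\ne0$, and $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. Put
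$$
\langle\xi\rangle=\max(1,|\xi|),\qquad \phi(\xi)=\mu\xi^3-\nu\xi|\xi|,\qquad L=\langle\tau-\phi(\xi)\rangle .
$$
We write $\hat u$ and $\tilde u$ for the space and space-time Fourier transforms, normalized so that products become convolutions. The Bourgain space $X_{s,b}$ has norm $\|\langle\xi\rangle^sL^b\tilde u\|_{L^2}$. Its restriction to a time interval $J$, with the quotient norm, is $X_{s,b}(J)$.

**Theorem.** *Let $s>-3/4$, and let $b>1/2$ be sufficiently close to $1/2$, depending only on $s$. For every real $u_0\in H^s(\mathbb R)$ and every compact interval $J\ni0$, problem (1) has a unique solution $u\in X_{s,b}(J)\subset C(J;H^s)$. The map $u_0\mapsto u$ is locally Lipschitz from $H^s$ to $X_{s,b}(J)$.*

### Previous results

Linares [12] proved global well-posedness in $L^2$. Kozono, Ogawa and Tanisaka [10] proved local well-posedness for $s>-3/4$, following the work of Kenig, Ponce and Vega [8] on KdV. The global theorem above is due to Li and Wu [11, Theorem 1.1]. Chen, Guo and Xiao [2] also proved it, and reached the endpoint $s=-3/4$ in a different solution space. Theirs is the best known range (see the survey [9]). We do not treat the endpoint.

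Both global proofs adapt the $I$-method as developed for KdV by Colliander, Keel, Staffilani, Takaoka and Tao [3]. That scheme adds a cubic and then a quartic correction to a weighted $L^2$ norm. The quartic correction requires dividing by the four-wave resonance function, so one must prove a matching cancellation on the resonant set. The remaining quintilinear term is bounded by local smoothing and maximal function estimates. Li and Wu also use a splitting of the quartic multiplier and a refined lifespan estimate.

### What is new

We stop after the cubic correction. The remark in [11, §4.1] suggests that this energy yields only $s>-1/2$. We show that it yields $s>-3/4$.

The time derivative of this energy is a quartic form. Let $h$ and $\ell$ be the largest and smallest absolute values of its four frequencies, and let $N$ be the cutoff frequency of the $I$-method. The proof rests on two matching facts.

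* The quartic form with symbol $h(h-\ell)$ is bounded on $X_{0,b}$ at high frequency (Lemma 2).
* The normalized symbol of the energy derivative is $O(N^{-3}h(h-\ell))$ (Lemma 5). This needs only a Lipschitz bound.

Together they give an increment $O(N^{-3})$ per unit time, which is what scaling requires. The quartic correction, the division by the four-wave resonance function, the quintilinear estimate, the smoothing and maximal function estimates, and the refined lifespan are all removed. The convolution bounds behind Lemma 2 also give a short proof of the known bilinear estimate of the local theory (Lemma 3).

The weight $m$ and the cubic correction are from [3]. Rescaling with constants uniform in $\nu$ is as in [2]. Li and Wu already applied two bilinear $L^2$ estimates to the part of the quartic form that contains a low frequency. The only results we quote without proof are the standard linear estimates (7) and (8).

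## 2. Normalization and notation

If $u$ solves (1) and $\lambda\neq0$, then
$$
v(x,t)=\mu^{-1}\lambda^{-2}u\big(x/\lambda,\ t/(\mu\lambda^3)\big) \tag{2}
$$
solves (1) with $(\mu,\nu)$ replaced by $(1,\nu/(\mu|\lambda|))$. This map is an isomorphism of the corresponding Bourgain spaces. So we assume from now on that
$$
\mu=1,\qquad|\nu|\le1 .
$$
Given $s>-3/4$, fix
$$
\tfrac12<r<\tfrac34\ \text{ with }\ s\ge-r,\qquad 0<6\varepsilon\le\tfrac34-r,\qquad b=\tfrac12+\varepsilon,\qquad c=\tfrac12-2\varepsilon .
$$
Implicit constants depend only on $s,r,\varepsilon$. In particular, they do not depend on $\nu$.

For $f=f(\xi,\tau)\ge0$ put $[f]_\beta=\|L^\beta f\|_{L^2}$. Since $\phi$ is odd, this norm is invariant under $(\xi,\tau)\mapsto(-\xi,-\tau)$. In multilinear integrals, $f_j$ and $L_j$ are evaluated at $(\xi_j,\tau_j)$. Let
$$
\Gamma_k=\{\xi_1+\dots+\xi_k=0\},\qquad \Sigma_k=\{\xi_1+\dots+\xi_k=\tau_1+\dots+\tau_k=0\}.
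$$
On either set write $h=\max_j|\xi_j|$ and $\ell=\min_j|\xi_j|$. On $\Sigma_k$,
$$
\Big|\sum\phi(\xi_j)\Big|\le\sum L_j. \tag{3}
$$
On $\Gamma_3$ the three absolute values are $\ell\le h-\ell\le h$, and $\sum\phi(\xi_j)=\xi_1\xi_2\xi_3(3-2\nu/h)$. Hence
$$
\Big|\sum\phi(\xi_j)\Big|\ge|\xi_1\xi_2\xi_3|\ge\tfrac12\ell h^2\qquad\text{on }\Gamma_3\cap\{h\ge1\}. \tag{4}
$$

## 3. Convolution estimates

Define $B\ge0$ by
$$
B(x,y)^2=|x^2-y^2|+|x+y|^{1/2}+\mathbf 1_{\{|x|,|y|\le2\}},
$$
and write $B_{jk}=B(\xi_j,\xi_k)$. The next lemma contains versions of the standard bilinear and $L^6$ Strichartz estimates (cf. [5, 7]). We prove it by the Cauchy–Schwarz method of [8].

**Lemma 1.** *Let $f_j\ge0$.*

(a) *We have*
$$
\Big\|\iint B(\xi_1,\xi-\xi_1)f_1(\xi_1,\tau_1)f_2(\xi-\xi_1,\tau-\tau_1)\,d\xi_1d\tau_1\Big\|_{L^2_{\xi,\tau}}\lesssim[f_1]_b[f_2]_b .
$$

(b) *If $K\ge1$ and each $f_j$ is supported in $\{\xi\ge K\}$ or in $\{\xi\le-K\}$, then*
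$$
\|f_1*f_2*f_3\|_{L^2}\lesssim K^{-1/2}[f_1]_b[f_2]_b[f_3]_b .
$$

*Proof.* Since $2b>1$, the function $w=\langle\cdot\rangle^{-2b}$ is integrable and $w*w\lesssim w$.

(a) By Cauchy–Schwarz and integration in $\tau_1$, it suffices to show that
$$
\int B(x,y)^2\,w(\tau-g(x))\,dx\lesssim1,\qquad y=\xi-x,\quad g(x)=\phi(x)+\phi(y),
$$
uniformly in $\tau$ and $\xi\ne0$. The derivative
$$
g'(x)=(|x|-|y|)(3|x|+3|y|-2\nu)
$$
changes sign at most three times, so $\int|g'|\,w(\tau-g)\,dx\lesssim1$.

We have $|x^2-y^2|\le|g'|$ unless $|x|,|y|\le2$. We also have $|\xi|^{1/2}\le|\xi||2x-\xi|=|x^2-y^2|$ unless $|2x-\xi|\le|\xi|^{-1/2}$. Thus
$$
B(x,y)^2\lesssim|g'(x)|+\mathbf 1_{\{|x|\le2\}}+|\xi|^{1/2}\mathbf 1_{\{|2x-\xi|\le|\xi|^{-1/2}\}}.
$$
The last two terms have integral $O(1)$, which proves (a).

(b) Plancherel and Hölder give $\|f_1*f_2*f_3\|_2^3\le\prod_j\|f_j*f_j*f_j\|_2$. So we may assume that the $f_j$ are equal and, by reflection, supported in $\{\xi\ge K\}$. As in (a), it suffices to show that
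$$
\int_\Delta w(\tau-G)\lesssim K^{-1},\qquad G=\sum_{j=1}^3\phi(\xi_j),\quad\Delta=\Big\{\xi_j\ge K,\ \sum\xi_j=\xi\Big\}.
$$
Use polar coordinates $(\rho,\vartheta)$ about the centre of the triangle $\Delta$. On each ray, $\partial_\rho G=0$ at $\rho=0$. Also $\partial_\rho^2G\ge4K$, because $\phi''(\xi_j)=6\xi_j-2\nu\ge4K$. So $\rho\le\partial_\rho G/(4K)$, and
$$
\iint w(\tau-G)\,\rho\,d\rho\,d\vartheta\le\frac{2\pi}{4K}\|w\|_{L^1}.\qquad\square
$$

**Lemma 2.** *For $f_j\ge0$,*
$$
\int_{\Sigma_4\cap\{h\ge18\}}h(h-\ell)\,f_1f_2f_3f_4\lesssim\prod_{j=1}^4[f_j]_b .
$$

*Proof.* Put $n_j=|\xi_j|$. By permutation and reflection, and ignoring a null set, assume that $n_1>n_2>n_3>n_4$ and $\xi_1>0$. Since $\sum\xi_j=0$, we have $\xi_2,\xi_3<0$ and $n_2\ge h/3$. Therefore $n_1-n_3=n_2-\xi_4\ge n_2-n_4$, and
$$
B_{13}B_{24}\ge\sqrt{(n_1^2-n_3^2)(n_2^2-n_4^2)}\gtrsim h(n_2-n_4). \tag{5}
$$

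*Case 1: $\xi_4\ge-h/6$.* If $\xi_4>0$, then $h-\ell=n_2+n_3-2n_4\le2(n_2-n_4)$. Otherwise $n_4\le h/6$, so $h-\ell\le h\le6(n_2-n_4)$. In both cases (5) gives $h(h-\ell)\lesssim B_{13}B_{24}$. Apply Cauchy–Schwarz, and then Lemma 1(a) to the pairs $(f_1,f_3)$ and $(f_2,f_4)$.

*Case 2: $\xi_4<-h/6$.* Now $h=n_2+n_3+n_4$ and every $n_j>h/6$. So
$$
\sum\phi(\xi_j)\ge3(n_2+n_3)(n_2+n_4)(n_3+n_4)-h^2\ge\frac{h^3}9-h^2\ge\frac{h^3}{18}.
$$
Consider the part where $K\le h/6<2K$, with $K\in\{1,2,4,\dots\}$. There $\xi_1\ge K$ and $\xi_2,\xi_3,\xi_4\le-K$. By (3),
$$
h(h-\ell)\lesssim K^{2-3b}\sum_iL_i^b .
$$
In the $i$-th term, put $L^bf_i$ in $L^2$ and apply Lemma 1(b) to the other three factors. The result is
$$
O\Big(K^{3/2-3b}\prod[f_j]_b\Big)=O\Big(K^{-3\varepsilon}\prod[f_j]_b\Big),
$$
which is summable in $K$. $\square$

## 4. Local theory

We handle the $I$-method and persistence of regularity together. Call $\omega$ a *weight* if
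$$
\omega(\xi)=\langle\xi/N\rangle^{-r}\langle\theta\xi\rangle^{\kappa},\qquad N\ge1,\quad\theta>0,\quad0\le\kappa\le s+6 .
$$
The function $\omega(\xi)\langle\xi\rangle^r=\min(\langle\xi\rangle,N)^r\langle\theta\xi\rangle^\kappa$ is at least $1$ and nondecreasing in $|\xi|$. It grows by at most a factor $2^{r+\kappa}$ when $\xi$ is doubled. Hence, uniformly over all weights,
$$
\frac{\omega(\xi_3)}{\omega(\xi_1)\omega(\xi_2)}\lesssim\Big(\frac{\langle\xi_1\rangle\langle\xi_2\rangle}{\langle\xi_3\rangle}\Big)^r\qquad\text{on }\Gamma_3. \tag{6}
$$

Put $\|f\|_\omega=\|\omega\hat f\|_{L^2}$ and $\|u\|_{X^\beta_\omega}=\|\omega L^\beta\tilde u\|_{L^2}$. Let $S(t)$ be the Fourier multiplier $e^{it\phi(\xi)}$. For a compact interval $J\ni t_0$ with $|J|\le2$, the standard linear estimates are
$$
\|S(t-t_0)f\|_{X^b_\omega(J)}\lesssim\|f\|_\omega,\qquad\sup_{t\in J}\|u(t)\|_\omega\lesssim\|u\|_{X^b_\omega(J)}, \tag{7}
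$$
$$
\Big\|\int_{t_0}^tS(t-t')F(t')\,dt'\Big\|_{X^b_\omega(J)}\lesssim|J|^{1-b-c}\|F\|_{X^{-c}_\omega(J)}. \tag{8}
$$
Moreover, elements of $X_\omega^b(J)$ are continuous in time. These facts hold for $0\le c<\frac12<b\le1-c$; see [4, Lemma 2.1] and [13, §2.6]. After conjugation by $S(t)$ they are statements about Sobolev spaces in $t$ alone, so the constants do not depend on $\phi$ or $\omega$. For us $1-b-c=\varepsilon$.

**Lemma 3** (cf. [8, 10]). *Uniformly over all weights,*
$$
\|\partial_x(uv)\|_{X^{-c}_\omega}\lesssim\|u\|_{X^b_\omega}\|v\|_{X^b_\omega}.
$$

*Proof.* Let $Q=|\xi_3|\big(\langle\xi_1\rangle\langle\xi_2\rangle/\langle\xi_3\rangle\big)^r$. By duality and (6), we need
$$
\int_{\Sigma_3}Qf_1f_2f_3\lesssim[f_1]_b[f_2]_b[f_3]_c .
$$
Since $[L^{c-b}f_3]_b=[f_3]_c$, this follows from Cauchy–Schwarz and Lemma 1(a) once we prove the pointwise bound
$$
Q\lesssim L_3^{c-b}\big(L_1^bB_{23}+L_2^bB_{13}+L_3^bB_{12}\big). \tag{9}
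$$
By symmetry assume $|\xi_1|\ge|\xi_2|$. If $|\xi_2|\le1$, then $Q\lesssim\langle\xi_1\rangle\lesssim B_{12}$, and (9) holds.

Now let $|\xi_2|>1$, so that $h>1$. Put $R=|\xi_1\xi_2\xi_3|$ and take any $j\ne k$.

* Suppose $\ell\le h/3$. Any two of $\ell^2,(h-\ell)^2,h^2$ differ by at least $\ell h$, so $R^{1/2}B_{jk}\gtrsim\ell h^{3/2}$. If $\ell=|\xi_3|$, then $Q\le\ell h^{2r}$. If $\ell=|\xi_2|>1$, then $Q\lesssim h\ell^r\le\ell h^{2r}$.
* Suppose $\ell>h/3$. Then $B_{jk}\ge\ell^{1/4}$, so $R^{1/2}B_{jk}\gtrsim h^{7/4}$, while $Q\lesssim h^{1+r}$.

In both cases $Q\lesssim h^{r-3/4}R^{1/2}B_{jk}$. Since $R\le h^3$ and $6\varepsilon\le\frac34-r$, this gives $Q\lesssim R^cB_{jk}$.

Let $L_i=\max(L_1,L_2,L_3)$, and choose $j,k$ to be the other two indices. By (3) and (4), $R\lesssim L_i$. Thus $Q\lesssim L_i^cB_{jk}\le L_3^{c-b}L_i^bB_{jk}$, which proves (9). $\square$

Lemma 3 defines $\partial_x(uv)$ for $u,v\in X_{-r,b}$, as the limit obtained by truncating $u$ and $v$ to bounded spatial frequencies. This definition is local in time, so the lemma also holds in the restricted spaces. As usual, a *solution* on $J$ is a function $u\in X_{-r,b}(J)$ satisfying Duhamel's formula
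$$
u(t)=S(t-t_0)f-\int_{t_0}^tS(t-t')\partial_x(u^2)(t')\,dt',\qquad f=u(t_0). \tag{10}
$$
Note that $X^b_\omega\subset X_{-r,b}$ for every weight.

**Proposition 4.** *There are $\eta_0>0$ and $C_0\ge1$, independent of $\nu$ and of the weight, such that the following holds. If $t_0\in J$, $|J|\le2$, and $f$ is real with $|J|^\varepsilon\|f\|_\omega\le\eta_0$, then there is a real solution on $J$ with $u(t_0)=f$ and*
$$
\|u\|_{X_\omega^b(J)}+\sup_{t\in J}\|u(t)\|_\omega\le C_0\|f\|_\omega .
$$
*On this ball of data, $f\mapsto u$ is Lipschitz into $X^b_\omega(J)$. Moreover, two solutions on any compact interval coincide if they agree at one time.*

*Proof.* Let $\Phi u$ be the right side of (10). By (7), (8) and Lemma 3, in the norm of $X^b_\omega(J)$,
$$
\|\Phi u\|\le C\|f\|_\omega+C|J|^\varepsilon\|u\|^2,\qquad\|\Phi u-\Phi v\|\le C|J|^\varepsilon\|u+v\|\,\|u-v\| .
$$
For small $\eta_0$, $\Phi$ is a contraction on the real functions of norm at most $2C\|f\|_\omega$. The same estimates give Lipschitz dependence.

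Suppose two solutions agree at $t_1$. Apply the second estimate with $\omega=\langle\xi\rangle^{-r}$ on a subinterval containing $t_1$. It gives $u=v$ there as soon as the length is small in terms of the norm of $u+v$ on the whole interval. Finitely many such steps cover the interval. $\square$

Solutions that agree on the overlap of two intervals, when this overlap has positive length, can be glued by a smooth partition of unity in time. We do so without further comment.

## 5. The corrected energy

Let $N\ge36$, and put
$$
m(\xi)=\langle\xi/N\rangle^{-r},\qquad a(\xi)=\xi\,m(\xi)^2 .
$$
The function $a$ is odd and Lipschitz, with $|a'|\le m^2\le1$. Define
$$
\sigma(x,y)=\frac{a(x)+a(y)-a(x+y)}{\phi(x)+\phi(y)-\phi(x+y)},
$$
with $\sigma=0$ wherever the numerator vanishes. On $\Gamma_3$ we have $\sigma(\xi_1,\xi_2)=\sum a(\xi_j)/\sum\phi(\xi_j)$. This is real, even, and symmetric in the three frequencies.

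The numerator vanishes if $h\le N$. In general its modulus is $|a(h)-a(h-\ell)-a(\ell)|\le2\ell\,m(\ell)^2$. So by (4), $\sigma$ is well defined and
$$
|\sigma|\le4\,m(\ell)^2h^{-2}\,\mathbf 1_{\{h>N\}}\qquad\text{on }\Gamma_3. \tag{11}
$$

Write $\Lambda_k(A;f)=\int_{\Gamma_k}A\prod_j\hat f(\xi_j)$. For real $f$, define the real number
$$
E(f)=\|f\|_m^2-\tfrac23\Lambda_3(\sigma;f).
$$
Since $h\,m(h)\ge N$ for $h\geq N$, (11) gives $|\sigma|\le4N^{-2}m(\ell)\prod_jm(\xi_j)$. Also $\|m\|_{L^2}\lesssim N^{1/2}$, because $r>1/2$. Cauchy–Schwarz therefore gives
$$
\big|E(f)-\|f\|_m^2\big|\lesssim N^{-3/2}\|f\|_m^3. \tag{12}
$$
The same bound for the associated trilinear form shows that $E$ is continuous on $H^{-r}$.

Let $u\in C(J;H^4)$ be a real solution. Then
$$
\partial_t\hat u=i\phi\hat u-i\xi\,\hat u*\hat u .
$$
Each term is continuous in $t$ with values in $L^1\cap L^2$, and $\sigma$ is bounded. So we may differentiate under the integrals. Using symmetry, we get
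$$
\frac d{dt}\|u\|_m^2=\frac{2i}3\Lambda_3\Big(\sum a(\xi_j);u\Big),
$$
$$
\frac d{dt}\Lambda_3(\sigma;u)=i\Lambda_3\Big(\sum a(\xi_j);u\Big)+3i\Lambda_4\big((\xi_1+\xi_2)\sigma(\xi_1,\xi_2);u\big).
$$
The cubic terms cancel in $\frac d{dt}E(u)$. Averaging over the exchange $(\xi_1,\xi_2)\leftrightarrow(\xi_3,\xi_4)$ gives
$$
\frac d{dt}E(u)=-i\Lambda_4(M;u),\qquad M=(\xi_1+\xi_2)\big(\sigma(\xi_1,\xi_2)-\sigma(\xi_3,\xi_4)\big). \tag{13}
$$

**Lemma 5.** *On $\Gamma_4$, the symbol $M$ vanishes unless $h>N/2$, and*
$$
|M|\lesssim N^{-3}\,h(h-\ell)\prod_{j=1}^4m(\xi_j).
$$

*Proof.* The first statement follows from (11). For the second, we use that $m(y)\gtrsim(N/y)^{3/4}$ for $y\ge N/2$.

*Case 1: $\ell\le h/2$.* Put $p=\max(|\xi_1|,|\xi_2|)$. By (11), the term $(\xi_1+\xi_2)\sigma(\xi_1,\xi_2)$ is $O(1/p)$ and vanishes unless $p>N/2$. When $p>N/2$,
$$
\prod m(\xi_j)\ge m(p)^2m(h)^2\gtrsim N^3(ph)^{-3/2}.
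$$
The quotient is therefore $O(N^{-3}p^{1/2}h^{3/2})$, and $p^{1/2}h^{3/2}\le h^2\le2h(h-\ell)$. The other term of $M$ equals $(\xi_3+\xi_4)\sigma(\xi_3,\xi_4)$ and is treated in the same way.

*Case 2: $\ell>h/2$.* Since $\prod m(\xi_j)\gtrsim(N/h)^3$, it suffices to show that $|M|\lesssim(h-\ell)h^{-2}$.

If $\xi_1\xi_2<0$, then $|\xi_1+\xi_2|\le h-\ell$, and (11) gives the claim.

Otherwise we may assume $\xi_1,\xi_2>0$, which forces $\xi_3,\xi_4<0$. The points $(\xi_1,\xi_2)$ and $(-\xi_3,-\xi_4)$ then lie in the square $[h/2,h]^2$, at distance at most $2(h-\ell)$. On this square:

* the numerator of $\sigma$ is $O(h)$, with Lipschitz constant $O(1)$;
* the denominator has modulus $\gtrsim h^3$ by (4), with Lipschitz constant $O(h^2)$.

So $\sigma$ has Lipschitz constant $O(h^{-3})$ there. Since $\sigma$ is even, $|M|\lesssim h\cdot h^{-3}(h-\ell)$. $\square$

To avoid sharp time cutoffs, we compare time averages of the energy. Put
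$$
e_n=\int_{n-1}^nE(u(t))\,dt .
$$

**Proposition 6.** *Let $u$ be the solution given by Proposition 4 with $\omega=m$, $J=[n-1,n+1]$ and $u(t_0)=f$. Then*
$$
|e_{n+1}-e_n|\lesssim N^{-3}\|f\|_m^4 .
$$

*Proof.* By the continuity of $E$ and of the solution map, we may assume that $\hat f$ has compact support. For small $\theta$, the weight $\omega=m\langle\theta\xi\rangle^5$ then satisfies $\|f\|_\omega=\|f\|_m$. Proposition 4 with this weight shows that $u\in C(J;H^4)$, so (13) applies.

Let $\chi(t)=\max(0,1-|t-n|)$. Integration by parts gives
$$
e_{n+1}-e_n=\int\chi\,\frac d{dt}E(u)\,dt=-i\int\chi(t)\Lambda_4(M;u(t))\,dt .
$$
Choose an extension $U$ of $u$ with $\|U\|_{X^b_m}\lesssim\|f\|_m$. Since $H^b(\mathbb R)$ is an algebra containing $\chi$, we also have $\|\chi U\|_{X^b_m}\lesssim\|f\|_m$.

Put $f_1=m|\widetilde{\chi U}|$ and $f_2=f_3=f_4=m|\tilde U|$. Take the Fourier transform in time, and apply Lemma 5 and then Lemma 2:
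$$
|e_{n+1}-e_n|\lesssim N^{-3}\int_{\Sigma_4\cap\{h\ge18\}}h(h-\ell)f_1f_2f_3f_4\lesssim N^{-3}\|f\|_m^4.\qquad\square
$$

## 6. Proof of the theorem

**Step 1: small solutions exist up to time $N^3$.** Fix $\eta>0$, independent of $N$ and $\nu$, so small that $2^{1+\varepsilon}\eta\le\eta_0$ and:

* (12) gives $\big|E(f)-\|f\|_m^2\big|\le\eta^2$ whenever $\|f\|_m\le2C_0\eta$;
* Proposition 6 gives $|e_{n+1}-e_n|\le N^{-3}\eta^2$ whenever $\|f\|_m\le2\eta$.

Suppose $\|u_0\|_m\le\eta/C_0$. We claim that for each integer $1\le n\le N^3+1$, the solution exists on $[0,n]$ and satisfies
$$
\sup_{0\le t\le n}\|u(t)\|_m\le2C_0\eta,\qquad e_n\le\big(2+(n-1)N^{-3}\big)\eta^2. \tag{14}
$$
Proposition 4 gives $\|u(t)\|_m\le\eta$ on $[0,1]$, so (14) holds for $n=1$.

Assume (14) for some $n\le N^3$. Then $e_n\le3\eta^2$, so $E(u(t_0))\le3\eta^2$ for some $t_0\in[n-1,n]$. Hence $\|u(t_0)\|_m\le2\eta$. Apply Proposition 4 on $[n-1,n+1]$ with data $u(t_0)$. By uniqueness the resulting solution extends $u$, and its norm is at most $2C_0\eta$. Finally, $e_{n+1}\le e_n+N^{-3}\eta^2$. This proves the claim.

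**Step 2: arbitrary data in $H^{-r}$.** Let $u_0\in H^{-r}$ and $T\ge1$. For $\lambda\ge36$ set
$$
N=\lambda T^{1/3},\qquad v_0(x)=\lambda^{-2}u_0(x/\lambda).
$$
Then
$$
\|v_0\|_m=\lambda^{-3/2}\big\|\langle\xi/(\lambda N)\rangle^{-r}\hat u_0\big\|_{L^2}\le\lambda^{2r-3/2}\,T^{r/3}\,\|\langle\xi\rangle^{-r}\hat u_0\|_{L^2}.
$$
Since $r<3/4$, this is at most $\eta/C_0$ for large $\lambda$. Step 1, applied with the coefficient $\nu/\lambda$, gives a solution with data $v_0$ on $[0,N^3]=[0,\lambda^3T]$. Undoing the scaling (2) gives a solution of (1) on $[0,T]$.

The symmetry $u(x,t)\mapsto u(-x,-t)$ gives a solution on $[-T,0]$. Both solutions agree with the local solution near $t=0$. We obtain a solution $u\in X_{-r,b}([-T,T])$. By Proposition 4 it is unique in $X_{-r,b}(J)$, and hence in $X_{s,b}(J)$, for every compact subinterval $J\ni0$.

**Step 3: regularity and dependence on the data.** Let $u_0\in H^s\subset H^{-r}$. Choose
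$$
A>\sup_{|t|\le T}\|\langle\xi\rangle^{-r}\hat u(t)\|_{L^2},
$$
and then $\delta\in(0,1]$ with $(2\delta)^\varepsilon A\le\eta_0$.

Suppose that $u(t_0)\in H^s$. By dominated convergence, the weight $\omega=\langle\xi\rangle^{-r}\langle\theta\xi\rangle^{s+r}$ satisfies $\|u(t_0)\|_\omega<A$ for small $\theta$. For fixed $\theta$ this weight is comparable to $\langle\xi\rangle^s$. So the same inequality holds on an $H^s$-neighbourhood of $u(t_0)$.

Proposition 4 now shows that $u$ belongs to $X_{s,b}$ on $[t_0-\delta,t_0+\delta]\cap[-T,T]$. It also shows that the solution there is a Lipschitz function of the data at time $t_0$ in that neighbourhood.

Apply this successively at $t_0=0,\pm\delta,\pm2\delta,\dots$, using (7) to pass from each time to the next. Finitely many of these overlapping intervals cover $[-T,T]$. Hence $u\in X_{s,b}([-T,T])$, and $u_0\mapsto u$ is locally Lipschitz from $H^s$ to this space. Since $T$ is arbitrary, the theorem follows. $\blacksquare$

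The case $\nu=0$ is the KdV theorem on the line from [3], so the quartic correction is unnecessary there as well. The KdV endpoint $s=-3/4$ is treated in [6].
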